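# Bounded Ambiguity Problem for VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Vector Addition System with States (VASS) is boundedly ambiguous if, for some $k$, it has at most $k$ accepting runs on every word. We show that it is decidable whether a given VASS is boundedly ambiguous. The problem is Ackermann-complete, both for acceptance by final states (coverability) and for acceptance by final configurations (reachability), and it is primitive recursive in every fixed dimension. By comparison, checking a fixed bound $k$ under coverability acceptance takes only exponential space. As a corollary, bounded ambiguity is decidable for Parikh automata and for reversal-bounded counter machines. On the way we decide whether a relation defined by VASS reachability has arbitrarily long cliques.

## 1 Introduction

Counting accepting runs is a basic way to measure how far a machine is from being deterministic. A machine is *$k$-ambiguous* if no word has more than $k$ accepting runs, and *boundedly* (or *finitely*) *ambiguous* if it is $k$-ambiguous for some $k$. For finite automata the latter property has been known to be decidable since the 1970s [14]. Weber and Seidl [16] characterise it by a forbidden pattern: a trim automaton has unbounded ambiguity exactly when some word labels paths $p\to p$, $p\to q$ and $q\to q$ for two distinct states $p,q$.

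For VASS, a bound on ambiguity changes what can be decided. Czerwiński, Figueira and Hofman [2] proved that universality is ExpSpace-complete for unambiguous VASS with coverability acceptance. Czerwiński and Hofman [3] then showed that inclusion and equivalence, undecidable in general, are decidable for $k$-ambiguous VASS of this kind. Czerwiński and Orlikowski [6] did the same for regularity.

This raises the question of recognising the systems to which these results apply. For a *given* $k$, one can test $k$-ambiguity on a product of $k+1$ copies of the system [2, 3], so bounded ambiguity is semi-decidable. It is undecidable whether the *language* of a given VASS is accepted by some boundedly ambiguous VASS [6]. Neither result says whether one can decide that a given VASS is itself boundedly ambiguous. To our knowledge this question was open for both acceptance conditions.

The Weber–Seidl criterion does not carry over, because unbounded ambiguity need not come from pumping a word. Consider a one-counter VASS that skips a prefix of the input, reads a factor $ba^nb$ while counting up to $n$, and then pays $2$ for every remaining letter. Words whose blocks of $a$'s shrink fast enough have arbitrarily many accepting runs. But the number of runs is at most logarithmic in the length of the word, and it is bounded on every set $uv^*z$.

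**Our contribution.** We prove that bounded ambiguity of VASS is decidable, and Ackermann-complete, for both acceptance conditions and in the presence of $\varepsilon$-transitions.

The starting point is the key idea of [2]. There, a configuration is abstracted by its *$N$-profile*, obtained by truncating the counters at $N$, and ambiguity is exhibited by moving runs between configurations with the same profile. We show that a VASS with coverability acceptance has unbounded ambiguity if and only if, for every $N$, it contains the Weber–Seidl pattern up to $N$-profiles.

Under reachability acceptance truncation loses too much, so we apply the exchange principle to profiles of paths. This reduces the problem to asking whether a certain relation has arbitrarily long cliques, and we give an algorithm for that question. *Infinite* cliques in linear arithmetic are well understood [1, 7], but that is a different property: the relation $x>y$ on $\mathbb N$ has cliques of every finite length and no infinite one. Moreover, our relations need not be semilinear.

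## 2 Preliminaries

We write $[i,j]=\{i,\dots,j\}$. The order $\preceq$, the minimum, and $u^+=\max(u,0)$ are taken coordinatewise on vectors. For a finite set of vectors $P$ and $\mathbb S\subseteq\mathbb Q$, let $\mathbb S(P)$ be the set of sums $\sum_{p\in P}\lambda_p\,p$ with every $\lambda_p\in\mathbb S$. A *linear set* has the form $b+\mathbb N(P)$ with $b\in\mathbb N^k$ and $P\subseteq\mathbb N^k$ finite.

**VASS.** A VASS of dimension $d$ is a tuple $V=(\Sigma,d,Q,q_0,T,Q_f)$ with finitely many states $Q$, an initial state $q_0$, final states $Q_f$, and a finite set of transitions $T\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\mathbb Z^d\times Q$. A *path* is a sequence of consecutive transitions. It reads the concatenation of their labels, and its *effect* is the sum of their vectors. A *cycle* is a possibly empty path that ends in the state where it starts.

A *configuration* $q(u)$ consists of a state and a vector $u\in\mathbb N^d$. We write $q(u)\preceq q(v)$ if $u\preceq v$. A path starting in $q$ is a *run* from $q(u)$ if adding the effect of any prefix to $u$ gives a vector in $\mathbb N^d$. A run from a configuration is also a run from every larger one.

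A run is *accepting*

- under *coverability acceptance* if it ends in a final state;
- under *reachability acceptance* if it ends in a final state with all counters $0$.

Accepting runs start in $q_0(0)$ unless stated otherwise. The *degree of ambiguity* of $V$ is the supremum, over all words, of the number of accepting runs reading that word. The *bounded ambiguity problem* asks whether this degree is finite.

**Lemma 1.** *Under either acceptance condition, a VASS can be turned in polynomial time into one without $\varepsilon$-transitions that has the same dimension and degree of ambiguity.*

*Proof.* Relabel the $\varepsilon$-transitions with a fresh letter $\#$. For every state $p$ add a waiting state $\hat p$, final iff $p$ is, and transitions $(p,\#,0,\hat p)$ and $(\hat p,\#,0,\hat p)$. For every transition $(p,a,v,q)$ with $a\in\Sigma$ add $(\hat p,a,v,q)$.

The new accepting runs on $\#^{n_0}a_1\#^{n_1}\cdots a_k\#^{n_k}$ are in bijection with the old accepting runs on $a_1\cdots a_k$ that use at most $n_i$ $\varepsilon$-transitions in the $i$-th gap, for all $i$. Any finite set of old runs is obtained by taking the $n_i$ large. ∎

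In all upper bounds we therefore assume that there are no $\varepsilon$-transitions.

**Complexity.** Let $F_0(n)=n+1$, let $F_{k+1}(n)$ be the result of applying $F_k$ to $n$ exactly $n+1$ times, and let $\mathrm{Ack}(n)=F_n(n)$. The class Ackermann consists of the problems solvable in time $\mathrm{Ack}(p(n))$ with $p$ primitive recursive. Hardness is under primitive recursive reductions.

Call an algorithm *tame* if it runs in time $F_{p(d)}(n)$ on inputs of size $n$ and dimension $d$, for a primitive recursive $p$. Elementary algorithms are tame. Composition and $n$-fold iteration preserve tameness, provided all dimensions stay bounded by a primitive recursive function of $d$. A problem with a tame algorithm is in Ackermann and is primitive recursive in each fixed dimension.

**Sections.** A set $X\subseteq\mathbb N^k$ is a *section of dimension $D\ge k$* if there is a VASS of dimension $D$ with states $p,q$ such that
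$$X=\{x : q(x,0,\dots,0)\text{ is reachable from }p(0)\}.$$
A section is always given by such a VASS.

**Lemma 2.** *The following sets are sections, computable in elementary time.*

1. *A finite union of sections of dimension $D$, in dimension $D$. The product of sections of dimensions $D$ and $D'$, in dimension $D+D'$.*
2. *The set $\{y:\exists x\in X,\ (x,y)\in S\}$, for a section $X\subseteq\mathbb N^k$ of dimension $D$ and a Presburger-definable $S\subseteq\mathbb N^{k+l}$, in dimension $D+k+l$.*
3. *For states $p_1,q_1,\dots,p_j,q_j$ of a VASS of dimension $d$, the set of tuples $(u_1,v_1,\dots,u_j,v_j)$ such that there are runs from $p_i(u_i)$ to $q_i(v_i)$ all reading the same word, in dimension $2jd$. One may also require the first two runs to be different paths.*

*Proof.* For (1), choose one of the systems, or run them one after the other. For (2), produce $x\in X$, produce $(x',y)\in S$ on fresh counters from a semilinear representation of $S$, and decrement $x$ and $x'$ together. For (3), guess two copies of each $u_i$ and run the synchronised product on one copy. A bit in the state records whether the first two runs have differed. ∎

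We use three known results. The first says that sections are *approximable* in the sense of Guttenberg, Czerwiński and Lasota. They use sets $B+\mathbb N(P)$ with $B$ finite, which we split into linear sets. Their running time lies at a level of the fast-growing hierarchy that is linear in the dimension.

**Proposition 3 ([9]).** *Given a section $X$, a tame algorithm computes finitely many linear sets whose union contains $X$, such that each of them, say $L=b+\mathbb N(P)$, has the following property: for all $x\in L$ and $w\in\mathbb N_{\ge1}(P)$, we have $x+nw\in X$ for all sufficiently large $n$.*

We call this family the *approximation* of $X$. The second result is due to Czerwiński, Hofman and Zetzsche. Let $\mathrm{Fact}(L)$ be the set of factors of words of $L$.

**Proposition 4 ([4], with the time bound of [13]).** *Given a VASS with reachability acceptance and language $L$, a tame algorithm computes a regular language $R\supseteq L$ such that every word $\theta$ with $\theta^*\subseteq\mathrm{Fact}(R)$ belongs to $\mathrm{Fact}(L)$.*

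This is the main theorem of [4], applied to the factor inclusion predicate studied there. The language $R$ is read off the KLM decomposition of the VASS by forgetting the counters. The time bound comes from using the decomposition of Leroux and Schmitz [13], in which, as usual, every path inside a component is a factor of an accepting run. Our decidability results do not depend on the time bounds in Propositions 3 and 4.

The third result collects what the lower bound needs.

**Proposition 5.**

1. *([5, 12]) It is Ackermann-hard to decide whether a VASS $U$ has a run from $q_{in}(0)$ to $q_{out}(0)$.*
2. *([13]) If such a run exists, there is one of length at most $\mathrm{Ack}(p(n))$, where $n$ is the size of $U$ and $p$ is a fixed primitive recursive function.*
3. *([15]) Given $n$, one can build in primitive recursive time a VASS with finitely many reachable configurations, in one of which a designated counter is at least $\mathrm{Ack}(n)$.*

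**Queries and cliques.** A *query of dimension $D$* is a formula
$$\varphi(x,x')\;=\;\exists z\ \bigwedge_{k=1}^{K}u_k\in X_k .$$
Here $x,x',z$ are disjoint tuples of variables with $|x|=|x'|$, each $u_k$ is a tuple of these variables, every variable occurs in some $u_k$, and each $X_k$ is a section of dimension at most $D$. The dimension does not restrict the number of variables or conjuncts.

A *clique* of a binary relation $R$ is a sequence $x_1,\dots,x_N$, with repetitions allowed, such that $(x_i,x_j)\in R$ whenever $i<j$. We say that $R$ has *long cliques* if it has cliques of every finite length.

## 3 Results

**Theorem 6.** *The bounded ambiguity problem is Ackermann-complete for*

*(i) VASS with coverability acceptance;*

*(ii) VASS with reachability acceptance.*

*In both cases it is primitive recursive in every fixed dimension.*

**Theorem 7.** *A tame algorithm decides whether the relation defined by a given query has long cliques.*

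**Corollary 8.** *The degree of ambiguity, an element of $\mathbb N\cup\{\infty\}$, is computable for VASS under either acceptance condition, for Parikh automata, and for one-way reversal-bounded multicounter machines.*

Most of the work goes into the upper bound of Theorem 6(ii), which relies on Theorem 7. The upper bound of item (i) could be derived from it, but the direct proof is short and gives a structural criterion.

The lower bound of item (i) implies that the degree of a boundedly ambiguous VASS has no primitive recursive bound in terms of its size. Otherwise, one coverability test on a product of copies would solve the problem in primitive recursive time.

**Organization.** Section 4 proves Theorem 6(i), in Propositions 9 and 11. Section 5 proves Theorem 6(ii), in Propositions 12 and 16, and then Corollary 8. Section 6 proves Theorem 7 and does not depend on Sections 4 and 5.

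## 4 Testing for Bounded Ambiguity: Coverability

Throughout this section acceptance is by coverability.

### 4.1 Upper bound

**Proposition 9 (Theorem 6(i) upper bound).** *A tame algorithm decides bounded ambiguity under coverability acceptance.*

We characterise unbounded ambiguity by a family of patterns, one for each threshold $N$. We then observe that the thresholds admitting a pattern form a section.

Following [2], the *$N$-profile* of $q(u)$ is $\lfloor q(u)\rfloor_N=q(\min(u,(N,\dots,N)))$. An *$N$-pattern* consists of a reachable configuration $s$, a configuration $c$ from which there is an accepting run, and three runs reading the same word,
$$s\xrightarrow{\alpha}s',\qquad s\xrightarrow{\beta}c',\qquad c\xrightarrow{\gamma}c'',$$
such that $\alpha\ne\beta$, $\lfloor s'\rfloor_N=\lfloor s\rfloor_N$ and $\lfloor c'\rfloor_N=\lfloor c''\rfloor_N=\lfloor c\rfloor_N$.

**Lemma 10.** *A VASS has unbounded ambiguity if and only if it has an $N$-pattern for every $N$.*

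*Proof.* Suppose the ambiguity is unbounded, and fix $N$. The accepting runs on one word are the leaves of their prefix tree, whose nodes have at most $|T|$ children. If there are more than $|T|^k$ leaves, some branch passes through $k$ branching nodes. So for every $k$ there are accepting runs $\sigma,\rho_1,\dots,\rho_k$ on one word and times $t_1<\dots<t_k$ such that the longest common prefix of $\sigma$ and $\rho_i$ has length $t_i$.

Write $\rho(t)$ for the configuration of $\rho$ after $t$ steps. Colour each pair $i<j$ by $(\lfloor\sigma(t_j)\rfloor_N,\lfloor\rho_i(t_j)\rfloor_N)$. For large $k$, Ramsey's theorem gives a monochromatic triple $i<j<l$. The parts of $\sigma$, $\rho_j$ and $\rho_i$ between times $t_j$ and $t_l$ are the runs $\alpha,\beta,\gamma$ of an $N$-pattern.

Conversely, fix an $N$-pattern for each $N$, and index its components by $N$. By Dickson's lemma there are $N_0<N_1<\cdots$ along which both $s_N$ and $c_N$ are non-decreasing. After thinning the sequence, each $N_{i+1}$ exceeds all counter values in $s_{N_i}$ and $c_{N_i}$. Then
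$$s'_{N_{i+1}}\succeq\lfloor s_{N_{i+1}}\rfloor_{N_{i+1}}\succeq s_{N_i},\qquad\text{and likewise}\qquad c'_{N_{i+1}},\,c''_{N_{i+1}}\succeq c_{N_i}.$$
Fix $k$. Let $\pi$ be a run from $q_0(0)$ to $s_{N_k}$, and let $\pi'$ be an accepting run from $c_{N_0}$. By the inequalities above, for each $i\in[1,k]$ the path
$$\pi\;\alpha_{N_k}\cdots\alpha_{N_{i+1}}\;\beta_{N_i}\;\gamma_{N_{i-1}}\cdots\gamma_{N_1}\;\pi'$$
is an accepting run. These $k$ runs read the same word, and they are distinct because $\alpha_{N_i}\neq\beta_{N_i}$. ∎

*Proof of Proposition 9.* Let $X$ be the set of all $N$ for which an $N$-pattern exists. It is downward closed, so by Lemma 10 the ambiguity is unbounded iff $X$ is infinite. For fixed states, equality of $N$-profiles is a Presburger condition on $N$ and the counter values. By Lemma 2, $X$ is thus a section of dimension $O(d)$, computable in elementary time. By Proposition 3, $X$ is infinite iff its approximation contains a set $b+\mathbb N(P)$ with a nonzero vector in $P$. ∎

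### 4.2 Lower bound

**Proposition 11 (Theorem 6(i) lower bound).** *Bounded ambiguity under coverability acceptance is Ackermann-hard, even without $\varepsilon$-transitions.*

*Proof.* Let $U,q_{in},q_{out}$ be an instance of reachability, with transitions $T_U$. For $t\in T_U$ with effect $v$, let $\mathrm{inc}(t)$ and $\mathrm{dec}(t)$ be the sums of the entries of $v^+$ and $(-v)^+$. Extend both functions additively to paths. A run $\pi$ from $q_{in}(0)$ satisfies $\mathrm{dec}(\pi)\le\mathrm{inc}(\pi)$, with equality iff it ends with all counters $0$.

Let $\ell$ be the length bound of Proposition 5(2). By Proposition 5(3), take a VASS $W$ with a counter $f$ whose largest reachable value $K$ is finite and at least $\ell$.

We build a VASS $V$ with the counters of $W$, the counters of $U$, and two more counters $g,h$. Its letters are the transitions of $W$ and $U$ and three symbols $\langle$, $\rangle$, $r$. It starts in the initial state of $W$. It has three new states $s,o,o'$, and $o$ is its only final state. The transitions are listed below; effects not mentioned are zero.

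1. Each transition of $W$ keeps its effect and reads its own name. Each state of $W$ has an $r$-transition to $s$.
2. The state $s$ loops on every letter of $T_U\cup\{\langle,\rangle,r\}$, and has a $\langle$-transition to $q_{in}$.
3. Each $t\in T_U$ keeps its effect and reads its own name. It also subtracts $1$ from $f$ and adds $\mathrm{dec}(t)$ to $h$. There is a $\rangle$-transition from $q_{out}$ to $o$.
4. The state $o$ has an $r$-loop moving one unit from $h$ to $g$, and a $\langle$-transition to $o'$.
5. For each $t\in T_U$, the state $o'$ has a $t$-loop moving $\mathrm{inc}(t)$ units from $g$ to $h$. It also has a $\rangle$-transition to $o$.

The only nondeterministic choice is when to leave $s$.

Suppose $U$ has a run $\pi$ from $q_{in}(0)$ to $q_{out}(0)$. We may assume $|\pi|\le\ell$. Let $B=\mathrm{inc}(\pi)=\mathrm{dec}(\pi)$, and let $u$ be a run of $W$ reaching $f=K$. The word $u\,r\,(\langle\pi\rangle r^B)^k$ has $k$ accepting runs, one leaving $s$ at each $\langle$. Indeed, once a run has left $s$, the pair $(g,h)$ equals $(0,B)$ after each $\rangle$ and $(B,0)$ after each $r^B$. So the ambiguity is unbounded.

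Suppose $U$ has no such run. An accepting run of $V$ leaves $s$ at a factor $\langle\pi\rangle$, where $\pi$ is a run of $U$ from $q_{in}(0)$ to the state $q_{out}$. Hence $|\pi|\le K$ and $\mathrm{dec}(\pi)<\mathrm{inc}(\pi)$. After this factor, the run keeps $g+h=\mathrm{dec}(\pi)$.

Let a second accepting run on the same word leave $s$ at a later factor $\langle\pi'\rangle$. The first run reads $\pi'$ in the state $o'$, so
$$\mathrm{dec}(\pi')<\mathrm{inc}(\pi')\le\mathrm{dec}(\pi).$$
Distinct accepting runs on one word therefore have distinct values of $\mathrm{dec}(\pi)$, and there are at most $1+K\cdot\max_t\mathrm{dec}(t)$ of them.

We have reduced non-reachability to bounded ambiguity, and Ackermann is closed under complement. ∎

## 5 Testing for Bounded Ambiguity: Reachability

In this section acceptance is by reachability.

### 5.1 Upper bound

**Proposition 12 (Theorem 6(ii) upper bound).** *A tame algorithm decides bounded ambiguity under reachability acceptance.*

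The proof has three steps. We first arrange that a run is determined by when and how it changes strongly connected component. We then show that many runs on one word contain a *ladder*, in which several Weber–Seidl patterns operate together. Finally we encode ladders as cliques of a query, using profiles of paths.

Call a VASS *thin* if no state carries two distinct cycles reading the same word. This condition ignores the counters; it is the absence of the pattern for exponential ambiguity in [16]. The next lemma is in the spirit of the reduction in [3] to VASS whose control automaton is boundedly ambiguous.

**Lemma 13.** *Given $V$, a tame algorithm either correctly reports unbounded ambiguity, or outputs a thin VASS with the same dimension and degree of ambiguity.*

*Proof.* The set $L\subseteq T^*$ of accepting runs is the language of $V$ after each transition is labelled by its own name. Compute $R\supseteq L$ by Proposition 4. The case $R=\emptyset$ is trivial. Otherwise, take a trim deterministic automaton for $R$, and let $V'$ be the product in which this automaton reads the transitions taken by $V$. The accepting runs of $V$ and $V'$ are in a bijection that preserves the word read. If $V'$ is thin, output it.

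Otherwise, some state of $V'$ carries two distinct cycles reading the same word. By determinism they project to distinct cycles $\theta_1,\theta_2$ of $V$. The cycles $\eta=\theta_1\theta_2$ and $\eta'=\theta_2\theta_1$ are distinct, read the same word, and have the same effect $v$.

For every $k$, the word $\eta'\eta^k\eta'$ labels a cycle of the trim automaton, so all its powers lie in $\mathrm{Fact}(R)$. It is therefore a factor of an accepting run of $V$. Say this factor starts with counter values $u$. Then $\eta'$ is a run from $u$ and from $u+(k+1)v$. By convexity it is a run from $u+jv$ for every $j\in[1,k]$.

So each of the $k$ copies of $\eta$ can independently be replaced by $\eta'$. This gives $2^k$ accepting runs on one word, and we report unbounded ambiguity. ∎

A *bridge* is a transition between different strongly connected components. In a thin VASS, two paths inside a component with the same endpoints and the same word are equal, since otherwise a common return path would complete them to distinct cycles. Consequently:

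> (★) In a thin VASS, two paths are equal if they have the same endpoints, read the same word, and take the same bridges at the same positions.

A *rung* from $p$ to $q$ is a triple $(\alpha,\beta,\gamma)$ of paths reading the same word, going from $p$ to $p$, from $p$ to $q$, and from $q$ to $q$, respectively.

A *shape* consists of a number $m\ge1$ of *zones*, a final state $p_{m+1}$, and, for each zone $r\in[1,m]$, two states $p_r\ne q_r$ and a direction, *forward* or *backward*. Given $N$ and $i\in[1,N]$, put $i_r=i$ if zone $r$ is forward, and $i_r=N+1-i$ if it is backward.

A *ladder of height $N$* of this shape consists of

- paths $\zeta_r$ from $q_r$ to $p_{r+1}$ for $r\in[0,m]$, where $q_0$ is the initial state, and
- rungs $(\alpha_{r,l},\beta_{r,l},\gamma_{r,l})$ from $p_r$ to $q_r$ for $r\in[1,m]$ and $l\in[1,N]$.

Writing
$$Z_r(l)=\alpha_{r,1}\cdots\alpha_{r,l-1}\;\beta_{r,l}\;\gamma_{r,l+1}\cdots\gamma_{r,N},$$
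we require that for each $i\in[1,N]$ the path
$$\sigma_i=\zeta_0\,Z_1(i_1)\,\zeta_1\cdots Z_m(i_m)\,\zeta_m$$
is an accepting run. These $N$ runs read the same word, and they are distinct because $p_1\ne q_1$.

**Lemma 14.** *A thin VASS has unbounded ambiguity if and only if some shape with fewer than $|Q|$ zones has ladders of arbitrarily large height.*

*Proof.* We have just seen the "if" direction. For the converse, fix $N\ge3$. We construct a ladder of height $N-2$ with fewer than $|Q|$ zones. This suffices, as there are finitely many such shapes.

*Choosing homogeneous runs.* A path contains fewer than $|Q|$ bridges. So there are arbitrarily many distinct accepting runs $\rho_i$ on one word with the same final state and the same sequence of bridges. Let $x^i_a$ be the position of the $a$-th bridge in $\rho_i$. Colour each pair $i<j$ by the following data, for all $a,b$:

- the outcome ($<$, $=$ or $>$) of comparing $x^i_a$ with $x^j_b$;
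- the state of $\rho_i$ after $x^j_a$ steps, and the state of $\rho_j$ after $x^i_a$ steps.

By Ramsey's theorem we may take runs $\rho_{-1},\rho_0,\dots,\rho_{2N+1}$ all of whose pairs have the same colour. Each sequence $(x^i_a)_i$ is then constant or strictly monotone. In the latter case call $a$ *moving*. By (★), some index is moving.

*Finding the zones.* Let $a,b$ be moving, possibly equal. If $x^i_a=x^j_b$ for some $i\ne j$, homogeneity makes $(x^i_a)_i$ constant, which is impossible. So the comparison of $x^i_a$ with $x^j_b$ has one strict outcome for all $i<j$, and one strict outcome for all $i>j$.

- If the outcomes differ, call $a,b$ *interleaved*. Then $x^j_b$ lies strictly between $x^{j-1}_a$ and $x^{j+1}_a$ for every $j\in[0,2N]$. Each moving index is interleaved with itself.
- If they agree, call $a,b$ *separated*. Say $x^i_a<x^j_b$ for all $i\ne j$. This also holds for $i=j\in[0,2N]$, because $x^i_a$ lies between $x^{i-1}_a$ and $x^{i+1}_a$. So all of $x^0_a,\dots,x^{2N}_a$ precede all of $x^0_b,\dots,x^{2N}_b$.

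Choose a maximal set of pairwise separated moving indices $a_1,\dots,a_m$, listed from left to right. Declare zone $r$ forward if $x^i_{a_r}$ increases with $i$, and backward otherwise.

We use the even-numbered runs to cut the word, and we keep the odd-numbered ones. Let $\tau_{r,0}<\dots<\tau_{r,N}$ be the numbers $x^0_{a_r},x^2_{a_r},\dots,x^{2N}_{a_r}$ in increasing order. *Block $(r,l)$* consists of the positions from $\tau_{r,l-1}+1$ to $\tau_{r,l}$. The blocks are pairwise disjoint. Put $\sigma_i=\rho_{2i-1}$ for $i\in[1,N]$.

Block $(r,i_r)$ is delimited by $x^{2i-2}_{a_r}$ and $x^{2i}_{a_r}$, so it contains the $a_r$-th bridge of $\sigma_i$. By maximality, each moving index is interleaved with some $a_r$. Hence every moving bridge of $\sigma_i$ lies in one of the blocks $(r,i_r)$.

*Reading off the ladder.* By homogeneity, the state of $\sigma_i$ after $\tau_{r,l}$ steps is one fixed state $p_r$ when $l<i_r$, and one fixed state $q_r$ when $l\ge i_r$. A path from $p_r$ to $q_r$ contains a bridge, so $p_r\ne q_r$.

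Consider a block $(r,l)$ with $1<l<N$. The runs with $i_r>l$ cross it from $p_r$ to $p_r$ without taking a moving bridge. By (★) they all follow the same path $\alpha_{r,l}$. Similarly, the runs with $i_r<l$ all follow the same cycle $\gamma_{r,l}$ on $q_r$. The run with $i_r=l$ follows a path $\beta_{r,l}$ from $p_r$ to $q_r$.

Outside these blocks, the runs $\sigma_2,\dots,\sigma_{N-1}$ take no moving bridges, and they agree on the end states of each remaining stretch. By (★) they coincide there, which defines $\zeta_0,\dots,\zeta_m$. These runs form a ladder of height $N-2$. ∎

Say that a path *fits* a pair $(u,v)\in\mathbb N^{2d}$ if it is a run from counter values $u$ to counter values $v$. The *profile* $[\pi]$ of a path $\pi$ is the least pair that it fits. Define the associative product
$$(u,v)\cdot(u',v')=\bigl(u+(u'-v)^+,\ v'+(v-u')^+\bigr).$$
The following facts are immediate, for consecutive paths $\pi,\pi'$.

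- We have $[\pi\pi']=[\pi]\cdot[\pi']$.
- If $\pi$ fits $y$ and $\pi'$ fits $y'$, then $\pi\pi'$ fits $y\cdot y'$.
- A path from $q_0$ to a final state is an accepting run iff it fits $(0,0)$, that is, iff its profile is $(0,0)$.

Thus paths with the same endpoints and profile are interchangeable in accepting runs. This allows a ladder to be checked one rung at a time.

**Lemma 15.** *Given a VASS of dimension $d$ and a shape, one can compute in elementary time a query of dimension $O(d)$ that has long cliques if and only if the shape has ladders of arbitrarily large height.*

*Proof.* The query relates tuples $x=(e_0,\dots,e_m,s_1,t_1,\dots,s_m,t_m)$ of elements of $\mathbb N^{2d}$. Such a tuple describes a cut through every zone: $s_r$ stands for the $\alpha$-paths before the cut, and $t_r$ for the $\gamma$-paths after it. We prime the components of $x'$. The pair $(x,x')$ is in the relation if the following hold.

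1. For $r\in[0,m]$, we have $e_r=e'_r$, and some path from $q_r$ to $p_{r+1}$ fits $e_r$.
2. For $r\in[1,m]$, each of $s_r,s'_r$ is fitted by a cycle on $p_r$, and each of $t_r,t'_r$ by a cycle on $q_r$.
3. There are $a_r,b_r,c_r,y_r\in\mathbb N^{2d}$, for $r\in[1,m]$, such that the three paths of some rung from $p_r$ to $q_r$ fit $a_r,b_r,c_r$, and
$$\begin{array}{llll}
s'_r=s_r\cdot a_r, & t_r=c_r\cdot t'_r, & y_r=s_r\cdot b_r\cdot t'_r & \text{if $r$ is forward},\\
s_r=s'_r\cdot a_r, & t'_r=c_r\cdot t_r, & y_r=s'_r\cdot b_r\cdot t_r & \text{if $r$ is backward},
\end{array}$$
and moreover $e_0\cdot y_1\cdot e_1\cdots y_m\cdot e_m=(0,0)$.

The graph of the product is Presburger-definable. After introducing variables for partial products, Lemma 2 shows that this is a query of dimension $O(d)$, whatever the value of $m$.

*From a ladder to a clique.* Take a ladder of height $N$. For $i\in[0,N]$, cut zone $r$ at $l=i$ if it is forward and at $l=N-i$ if it is backward. Define $x_i$ by
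$$e_r=[\zeta_r],\qquad s_r=[\alpha_{r,1}\cdots\alpha_{r,l}],\qquad t_r=[\gamma_{r,l+1}\cdots\gamma_{r,N}].$$
Let $i<j$. Conditions 1 and 2 clearly hold for $(x_i,x_j)$. Let $l<l'$ be the two cuts that $x_i$ and $x_j$ make in zone $r$. In either direction we have $l<j_r\le l'$. The three paths
$$\alpha_{r,l+1}\cdots\alpha_{r,l'},\qquad \alpha_{r,l+1}\cdots\alpha_{r,j_r-1}\,\beta_{r,j_r}\,\gamma_{r,j_r+1}\cdots\gamma_{r,l'},\qquad \gamma_{r,l+1}\cdots\gamma_{r,l'}$$
form a rung. Let $a_r,b_r,c_r$ be their profiles and let $y_r=[Z_r(j_r)]$. Condition 3 holds because $\sigma_j$ is accepting. So $x_0,\dots,x_N$ is a clique.

*From a clique to a ladder.* Let $x_0,\dots,x_N$ be a clique with $N\ge1$. Let $s_r^l,t_r^l$ be the components of $x_l$ if $r$ is forward, and of $x_{N-l}$ if $r$ is backward.

Use the rung that witnesses $(x_{i-1},x_i)$ in zone $r$ as rung number $l=i_r$ of that zone, and denote the associated witnesses by $a_r^l,b_r^l,c_r^l,y_r^l$. In both directions, condition 3 gives
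$$s_r^l=s_r^{l-1}\cdot a_r^l,\qquad t_r^{l-1}=c_r^l\cdot t_r^l,\qquad y_r^l=s_r^{l-1}\cdot b_r^l\cdot t_r^l .$$
Choose a cycle $\lambda_r$ on $p_r$ fitting $s_r^0$, a cycle $\mu_r$ on $q_r$ fitting $t_r^N$, and a path $\pi_r$ from $q_r$ to $p_{r+1}$ fitting $e_r$. Then $\lambda_rZ_r(l)\mu_r$ fits $y_r^l$.

Put $\zeta_r=\mu_r\pi_r\lambda_{r+1}$, with $\mu_0$ and $\lambda_{m+1}$ empty. Each $\sigma_i$ fits $e_0\cdot y_1^{i_1}\cdot e_1\cdots y_m^{i_m}\cdot e_m=(0,0)$. We have obtained a ladder of height $N$. ∎

*Proof of Proposition 12.* Apply Lemma 13. If it outputs a thin VASS, enumerate the shapes of Lemma 14. For each of them build the query of Lemma 15, and test it for long cliques by Theorem 7. The thin VASS and the number of zones may be very large, but all queries have dimension $O(d)$. So the whole algorithm is tame. ∎

### 5.2 Lower bound

**Proposition 16 (Theorem 6(ii) lower bound).** *Bounded ambiguity under reachability acceptance is Ackermann-hard.*

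*Proof.* Given a VASS with coverability acceptance, attach to its final states a chain of $d$ new states joined by $\varepsilon$-transitions. The $i$-th new state has an $\varepsilon$-loop decrementing counter $i$, and the last one becomes the only final state. Every old accepting run extends in exactly one way to a run accepting by reachability, and all such runs arise in this way. The degree of ambiguity is preserved, so Proposition 11 applies. ∎

### 5.3 Other counter models

*Proof of Corollary 8.* For a VASS, first decide whether the degree is finite. If it is, test $k$-ambiguity for $k=0,1,2,\dots$. As in [2, 3], each test is an emptiness test for a product of $k+1$ copies that records which pairs of runs have differed. For the other two models it suffices to give translations to VASS with reachability acceptance that preserve the number of accepting runs.

A Parikh automaton adds vectors from $\mathbb N^d$, and accepts in a final state if their sum lies in a given semilinear set. This set is effectively a disjoint union of linear sets with linearly independent periods [8]. Append an $\varepsilon$-gadget that chooses one of these sets, subtracts its base, and then subtracts its periods in a fixed order. Each accepting run has exactly one completion, and other paths have none.

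In a reversal-bounded machine, a counter with at most $r$ reversals is positive during at most $r+1$ maximal time intervals. Use a fresh VASS counter for each interval, holding the true value minus one. The state records which counters are positive, and this answers all zero tests. A decrement either decrements the current VASS counter or declares the interval finished. A finished counter is never touched again, so reachability acceptance validates exactly the correct guesses. At the end, empty the unfinished counters as in Proposition 16. ∎

## 6 Testing for Long Cliques

We now prove Theorem 7. We first treat relations given by homogeneous linear constraints over $\mathbb Q$, and then reduce queries to them using Proposition 3. The witnesses in the first step are geometric sequences, as in the nontermination arguments of Leike and Heizmann [10]. The second step follows the method of decreasing dimension due to Leroux [11], also used in [9].

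### 6.1 Linear constraints

For finite sets $E,G$ of linear forms on $\mathbb Q^n\times\mathbb Q^n$, let $C(E,G)$ be the set of pairs on which all forms of $E$ vanish and all forms of $G$ are positive.

**Lemma 17.** *It is decidable in elementary time whether $C(E,G)$ has long cliques.*

*Proof.* Let $H=G\cup E\cup(-E)$, and write each $g\in H$ as $g(x,y)=f_g(x)-h_g(y)$. A *seed* for a nonempty set $S\subseteq H$ is a vector $v$ satisfying one of the following conditions:

(a) $g(v,v)>0$ for $g\in S$, and $g(v,v)\ge0$ for $g\in H\setminus S$;

(b) $h_g(v)<0$ for $g\in S$, and $h_g(v)\le0\le f_g(v)$ for $g\in H\setminus S$;

(c) $f_g(v)>0$ for $g\in S$, and $h_g(v)\le0\le f_g(v)$ for $g\in H\setminus S$.

Given a seed, put $v_i=\lambda^iv$, where $\lambda=1$ in case (a), $\lambda$ is large in case (b), and $\lambda>0$ is small in case (c). For all $i<j$, the value $g(v_i,v_j)$ is nonnegative for $g\in H$ and positive for $g\in S$. In particular, the forms of $E$ vanish on these pairs, so $S\subseteq G$.

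If $w_1,\dots,w_N$ is a clique of $C(E,G\setminus S)$, then $(w_i+\kappa v_i)_i$ is a clique of $C(E,G)$ for large $\kappa$. Hence removing $S$ from $G$ does not change the answer.

The algorithm repeatedly looks for a seed, by linear programming for each $S$, and removes $S$. It answers yes if $G$ becomes empty, since the zero sequence is then a clique. It answers no if $G\ne\emptyset$ and there is no seed. To justify this last answer, assume that $G\ne\emptyset$, that $C(E,G)$ has long cliques, and that there is no seed of type (a). We find a seed of type (b) or (c).

*A potential.* By Stiemke's theorem of the alternative, there are rationals $y_g\ge1$, for $g\in H$, such that $\sum_gy_g\,g(v,v)=0$ for all $v$. Let $\psi=\sum_gy_gf_g=\sum_gy_gh_g$. For a clique $(w_i)$ and $i<j$, put
$$\delta(i,j)=\psi(w_i)-\psi(w_j)=\sum_{g\in H}y_g\,g(w_i,w_j).$$
Then $\delta(i,j)>0$, and $0\le g(w_i,w_j)\le\delta(i,j)$ for all $g\in H$. Also, $\delta$ is additive over adjacent intervals.

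*Three close points and several distant ones.* Let $t=|H|+1$. For $M\ge1$, take a clique consisting of $t$ initial, $2M+1$ middle and $t$ final elements. The middle part splits into $M$ intervals of the form $[s-1,s+1]$. Choose one with the least value of $\delta$, and rescale the clique so that $\delta(s-1,s+1)=1$. The whole middle part now has $\delta\ge M$. So either $\delta(s,j)\ge M/2$ for all final $j$, or $\delta(i,s)\ge M/2$ for all initial $i$.

One alternative holds for infinitely many $M$. Reversing the sequences and replacing $(f_g,h_g)$ by $(-h_g,-f_g)$ exchanges the two alternatives, and also exchanges (b) with (c). We may therefore assume the first.

For every $g\in H$,
$$g(w_s,w_s)=g(w_{s-1},w_s)+g(w_s,w_{s+1})-g(w_{s-1},w_{s+1})\le1 .$$
Let $w'_1,\dots,w'_t$ be the final elements, and put $b_j=w'_j-w_s$. Then
$$\begin{aligned}
h_g(b_j)&=g(w_s,w_s)-g(w_s,w'_j)\le1, &&(1)\\
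f_g(b_i)-h_g(b_j)&=g(w'_i,w'_j)-g(w_s,w_s)\ge-1\quad\text{for }i<j, &&(2)\\
\textstyle\sum_gy_gh_g(b_j)&=\psi(w'_j)-\psi(w_s)\le-M/2. &&(3)
\end{aligned}$$

*Extracting the seed.* By (1), we can let $M\to\infty$ along a subsequence on which each $h_g(b_j)$ either stays bounded or tends to $-\infty$. Let $S_j$ be the set of all $g$ such that $h_g(b_i)\to-\infty$ for some $i\le j$. By (3), $S_1$ is nonempty. The sets $S_j$ increase and $t=|H|+1$, so $S_j=S_{j+1}$ for some $j<t$. Call this set $S$, and put $b=b_1+\dots+b_j$.

For $g\in S$, inequality (1) gives $h_g(b)\to-\infty$. For $g\notin S$, it gives $h_g(b)\le j$, while (2) gives $f_g(b)\ge j\,(h_g(b_{j+1})-1)$, which is bounded below. Dividing $b$ by $\min_{g\in S}|h_g(b)|$, we see that the system
$$h_g(v)\le-1\quad(g\in S),\qquad h_g(v)\le0\le f_g(v)\quad(g\in H\setminus S)$$
can be satisfied up to an arbitrarily small error. A Farkas certificate of infeasibility would rule this out. So the system has a rational solution, which is a seed of type (b). ∎

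### 6.2 Queries

*Proof of Theorem 7.* Let $\varphi=\exists z\bigwedge_k u_k\in X_k$ have dimension $D$, with $X_k\subseteq\mathbb N^{n_k}$. For sets $Y_k\subseteq\mathbb Q^{n_k}$, write $\varphi[Y_k]$ for the relation obtained by replacing every $X_k$ with $Y_k$ and letting the variables range over $\mathbb Q$.

For a finite $P\subseteq\mathbb N^{n_k}$, the set $\mathbb Q_{>0}(P)$ is the relative interior of the cone generated by $P$. From the facets of this cone we can compute a finite set $G(P)$ of integer linear forms, all nonnegative on $P$, such that
$$\mathbb Q_{>0}(P)=\{v\in\mathbb Q(P): g(v)>0\text{ for all }g\in G(P)\}.$$
By Fourier–Motzkin elimination, any relation $\varphi[\mathbb Q_{>0}(P_k)]$ has the form $C(E,G)$, so Lemma 17 applies to it.

We give a recursive procedure that takes affine subspaces $A_k\subseteq\mathbb Q^{n_k}$ and decides whether $\varphi[X_k\cap A_k]$ has long cliques. Initially $A_k=\mathbb Q^{n_k}$.

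The procedure computes the approximation of each section $X_k\cap A_k$. For every choice of one linear set $L_k=b_k+\mathbb N(P_k)$ from each approximation, it does the following.

1. By solving linear equations over $\mathbb Z$, look for $x^\circ$ with $(x^\circ,x^\circ)\in\varphi[b_k+\mathbb Z(P_k)]$. If there is none, go to the next choice. Otherwise fix one, together with witnessing values $u_k^\circ$ of the tuples $u_k$.
2. If $\varphi[\mathbb Q_{>0}(P_k)]$ has long cliques, answer yes.
3. For each $k$, each $g\in G(P_k)$ and each integer $c$ with $g(b_k)\le c\le g(u_k^\circ)$, call the procedure with this one $A_k$ replaced by $A_k\cap\{g=c\}$. If some call answers yes, answer yes.

If no choice leads to yes, the answer is no.

*Termination and running time.* Let $w$ be the sum of the vectors in $P_k$. For $x\in L_k$ we have $x+nw\in A_k$ for all large $n$, so $x\in A_k$ because $A_k$ is affine. Thus $L_k\subseteq A_k$. Each $g\in G(P_k)$ has $g(w)>0$, so it is not constant on $A_k$. Every recursive call therefore lowers $\sum_k\dim A_k$, and the depth is at most $\sum_kn_k$.

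Each $X_k\cap A_k$ is built from the original $X_k$, so it has dimension at most $3D$ by Lemma 2. Apart from Proposition 3, a call performs only elementary work. The total time is bounded by a linear number of iterations of a tame bound, so the procedure is tame.

We prove correctness by induction on $\sum_k\dim A_k$.

*A positive answer is correct.* In step 3 this follows from the induction hypothesis. In step 2, let $w_1,\dots,w_N$ be a clique of $\varphi[\mathbb Q_{>0}(P_k)]$, with witnessing values $v_k^{ij}$ for $i<j$. After scaling by a positive integer, all $v_k^{ij}$ lie in $\mathbb N_{\ge1}(P_k)$.

Since $u_k^\circ\in b_k+\mathbb Z(P_k)$, the vector $u_k^\circ+nv_k^{ij}$ lies in $L_k$ for some $n$. By Proposition 3 it lies in $X_k\cap A_k$ for all large $n$. There are finitely many triples $(k,i,j)$, so $(x^\circ+nw_i)_{i\le N}$ is a clique of $\varphi[X_k\cap A_k]$ for large $n$.

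*Long cliques lead to a positive answer.* Suppose $\varphi[X_k\cap A_k]$ has long cliques. For each pair $i<j$ in a clique, fix witnessing values $u_k^{ij}$, and colour the pair by a choice of linear sets containing them. By Ramsey's theorem, there is one choice $(L_k)$ for which $\varphi[X_k\cap L_k]$ has long cliques.

Take a clique $x_1,x_2,x_3$ of this relation. Add the assignments witnessing $(x_1,x_2)$ and $(x_2,x_3)$, and subtract the one witnessing $(x_1,x_3)$. The result witnesses $(x_2,x_2)\in\varphi[b_k+\mathbb Z(P_k)]$. So step 1 succeeds for this choice and fixes some $x^\circ$ and $u_k^\circ$.

Assume that all calls in step 3 answer no. In a clique of $\varphi[X_k\cap L_k]$, call a pair $i<j$ *high* if $g(u_k^{ij})>g(u_k^\circ)$ for all $k$ and all $g\in G(P_k)$. Colour every other pair by a triple $(k,g,c)$ with $g(u_k^{ij})=c\le g(u_k^\circ)$. As $g$ is nonnegative on $P_k$, we have $c\ge g(b_k)$, so this triple is examined in step 3. By induction, cliques of any one such colour have bounded length.

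By Ramsey's theorem, there are arbitrarily long cliques $(x_i)$ all of whose pairs are high. For a high pair, the vector $u_k^{ij}-u_k^\circ$ lies in $\mathbb Q(P_k)$ and every form of $G(P_k)$ is positive on it. So it lies in $\mathbb Q_{>0}(P_k)$. Hence $(x_i-x^\circ)_i$ is a clique of $\varphi[\mathbb Q_{>0}(P_k)]$, and step 2 answers yes. ∎

## 7 Discussion

Theorem 6 settles the complexity when the dimension is part of the input. In fixed dimension we have only a primitive recursive upper bound, and we leave the exact complexity open, starting with one-counter nets. We have also not tried to optimise the algorithm for Parikh automata, where all the sets involved can be taken to be semilinear.

A next question is how fast the ambiguity grows when it is unbounded. For finite automata the growth is polynomial of integer degree or exponential [16]. The example in the introduction shows that VASS have further growth rates, and it would be interesting to classify them.

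One can also count outputs instead of runs, and ask whether a VASS transducer produces a bounded number of outputs on each input. Lemma 13 does not apply there, since exchanging two cycles need not change the output.
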